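\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\renewcommand{\thehypothesis}{M\arabic{hypothesis}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\varepsilon}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[First passage for random homeomorphisms]{First passage and conditioned local limit theorems for symmetric random homeomorphisms of the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

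\begin{abstract}
Let $(g_n)_{n\geq1}$ be independent increasing homeomorphisms of $\R$ with a common discrete law, which is invariant under inversion and whose atoms have no common fixed point. Put $X_n^x=g_n\cdots g_1(x)$, and let $\tau_x$ be the first $n\geq 1$ with $X_n^x\leq0$. We prove that
\[
\PP(\tau_x=n)+\PP(\tau_x=n+1)=\pi^{-1/2}V(x)\,n^{-3/2}+O(n^{-7/4+\ee}),
\]
where $V$ is an explicit harmonic function. No moment, smoothness or contraction assumption is made. In particular the result covers all symmetric random walks on countable left-ordered groups. For finitely supported laws whose action is minimal and non-arithmetic at infinity, we also find the limit of $n^{3/2}\PP(X_n^x\leq y,\ \tau_x>n)$ and the joint asymptotic law of the exit time and the exit position.
\end{abstract}

\maketitle

\section{Introduction}

Let $(g_n)_{n\geq1}$ be independent random elements of the group $\Homeo_+(\R)$ of increasing homeomorphisms of the line, with a common discrete law $\mu$. We suppose that $\mu$ is symmetric, meaning that $g_1^{-1}$ has the same law as $g_1$. Consider the Markov chain $X_n^x=g_n\cdots g_1(x)$ and its exit time $\tau_x$ from $(0,+\infty)$.

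If the $g_n$ are translations, the chain is an ordinary symmetric random walk. The study of $\tau_x$ then goes back to Sparre Andersen \cite{SA}; see \cite[Chapter XII]{Feller}. Asymptotics of the local probabilities $\PP(\tau_x=n)$ are due to Eppel \cite{Eppel}, Alili and Doney \cite{AD}, Vatutin and Wachtel \cite{VW} and Doney \cite{Doney}. Local limit theorems for the position of the surviving walk can be found in \cite{Caravenna,LP,VW}.

The theory for general homeomorphisms was founded by Deroin, Kleptsyn, Navas and Parwani \cite{DKNP}. They proved that the chain oscillates when there is no common fixed point, so that $\tau_x$ is almost surely finite. For finitely supported $\mu$ they also studied recurrence and stationary measures. Non-symmetric laws were considered later by Brofferio, Buraczewski and Szarek \cite{BBS} and by Gordenko \cite{Gordenko}. These results are qualitative, and they leave open how the law of $\tau_x$ decays and where the surviving chain is located. The non-commutative results of this kind known to us concern affine maps. Le Page and Peign\'e \cite{LP} condition on the logarithm of the slope, which is again an ordinary random walk. Alsmeyer, Bostan, Raschel and Simon \cite{ABRS} obtain an identity of Sparre Andersen type for autoregressive sequences.

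We determine the local behaviour of $\tau_x$ for every symmetric discrete law. By Theorem \ref{thm-exit}, if there is no common fixed point, then for any $x\geq0$,
\begin{equation}\label{intro1}
\lim_{n\to\infty}n^{3/2}\bigl(\PP(\tau_x=n)+\PP(\tau_x=n+1)\bigr)=\frac{V(x)}{\sqrt\pi}\in(0,+\infty).
\end{equation}
The simple random walk shows that two consecutive times are needed in general. One time is enough as soon as the atoms of $\mu$ satisfy a relation of odd length. Our second main result, Theorem \ref{thm-llt}, concerns finitely supported laws which act minimally and are non-arithmetic at $+\infty$. It states that
\begin{equation}\label{intro2}
\lim_{n\to\infty}n^{3/2}\,\PP(X_n^x\leq y,\ \tau_x>n)=\frac{V(x)}{2\sqrt\pi}\,F(y),
\end{equation}
where $F$ is the unique monotone solution of a Poisson equation on the half-line. We do not treat laws without atoms. In the arithmetic case, where \eqref{intro2} can fail, we obtain only the order of magnitude of the probability in \eqref{intro2}.

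Two classical tools are missing here. The steps cannot be permuted, so the Spitzer--Baxter formula is not available, and there is no Fourier transform or spectral gap to work with. What remains is time reversal combined with inversion:
\begin{equation}\label{intro3}
\{X_n^x\leq y\}=\{g_1^{-1}\cdots g_n^{-1}(y)\geq x\}.
\end{equation}
This is a pathwise form of Siegmund's duality \cite{Siegmund}. Together with the classical decomposition at the maximum, it gives a factorization
\[
1-\EE s^{\tau_x}=\sqrt{1-s}\;K_x(s).
\]
The coefficients of $K_x$ are built from local probabilities of the killed chain, which are unknown. We show that they are always $O(n^{-3/2})$ and that they vary slowly. Since $\sqrt{1-s}$ vanishes at $s=1$, they then cancel from the leading term, and \eqref{intro1} follows.

Usually the law of the exit time is deduced from a conditioned local limit theorem. We go in the opposite direction. Reversing time from both ends of the arrival interval, as is done for non-lattice Markov walks in \cite{GLL}, yields a closed recursion for the probabilities in \eqref{intro2}. Every limit point then solves a Poisson equation whose right-hand side is fixed by \eqref{intro1}, and it remains to prove uniqueness.

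The paper is arranged as follows.
\begin{itemize}
\item Section \ref{sec-results} contains the hypotheses and the statements.
\item Section \ref{sec-dual} introduces the dual walk and proves the factorization.
\item Section \ref{sec-bounds} estimates the coefficients of $K_x$.
\item Sections \ref{sec-exit} and \ref{sec-llt} prove the results on the exit time and on the position.
\item Section \ref{sec-app} is an appendix on harmonic coordinates and non-arithmeticity.
\end{itemize}

The letters $c$ and $C$ stand for positive constants whose values may change. These constants, and those implied by $O(\cdot)$, may depend on $\mu$ and on the fixed parameters of a statement, but not on $n$. We write $u^+=\max(u,0)$. A \emph{word} is a finite sequence of atoms of $\mu$, applied in turn.

\section{Notations and results}\label{sec-results}

Let $\mu$ be a probability measure carried by a countable subset of $\Homeo_+(\R)$. Denote by $S$ the set of its atoms and by $G$ the group generated by $S$.

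\begin{hypothesis}\label{M1}
For any $g\in G$ we have $\mu(g)=\mu(g^{-1})$.
\end{hypothesis}

\begin{hypothesis}\label{M2}
No point of $\R$ is fixed by all the elements of $G$.
\end{hypothesis}

Under these hypotheses every element of $G$ is represented by a word. Every orbit is unbounded in both directions, because a finite supremum or infimum of an orbit would be a fixed point. Set
\[
X_0^x=x,\qquad X_n^x=g_n\cdots g_1(x),\qquad \tau_x=\inf\{n\geq1:X_n^x\leq0\}.
\]
Any other level can be moved to $0$ by a translation. The transition operators of the free chain and of the killed chain are
\[
P\varphi(y)=\sum_{g\in S}\mu(g)\varphi(g(y)),\qquad Q\varphi=P\bigl(\varphi\one_{(0,+\infty)}\bigr).
\]
We shall study $\tau_x$ together with
\[
H_n(x,y)=\PP(X_n^x\leq y,\ \tau_x>n).
\]
For $x>0$ put
\[
u_n(x)=\PP(X_n^0<x,\ \tau_0>n),\qquad \zeta_n=\PP(\tau_0=n,\ X_n^0=0),\qquad \zeta=\sum_{n\geq1}\zeta_n .
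\]
Some element of $S$ sends $0$ to a negative point, so $\zeta<1$. Define
\begin{equation}\label{defV}
V(0)=\sqrt{1-\zeta},\qquad V(x)=\frac1{\sqrt{1-\zeta}}\sum_{n\geq0}u_n(x),\quad x>0 .
\end{equation}
We call $\mu$ \emph{aperiodic} if some word of odd length represents the identity.

Our first theorem describes the exit time.

\begin{theorem}\label{thm-exit}
Assume Hypotheses \ref{M1} and \ref{M2}. Let $x\geq0$ and $\ee>0$. Then $0<V(x)<+\infty$ and the following assertions hold.
\begin{enumerate}
\item As $n\to\infty$,
\[
\PP(\tau_x=n)+\PP(\tau_x=n+1)=\frac{V(x)}{\sqrt\pi\,n^{3/2}}+O\bigl(n^{-7/4+\ee}\bigr).
\]
In particular $\PP(\tau_x>n)\sim V(x)/\sqrt{\pi n}$.
\item If $\mu$ is aperiodic, then
\[
\PP(\tau_x=n)=\frac{V(x)}{2\sqrt\pi\,n^{3/2}}+O\bigl(n^{-7/4+\ee}\bigr).
\]
\end{enumerate}
\end{theorem}

The same hypotheses give information on both ends of a surviving path.

\begin{theorem}\label{thm-ends}
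Assume Hypotheses \ref{M1} and \ref{M2}, and let $x\geq0$.
\begin{enumerate}
\item For any $y\geq 0$ we have $H_n(x,y)=O(n^{-3/2})$. If $S$ is finite and $y$ is large enough, then also $\liminf_n n^{3/2}H_n(x,y)>0$.
\item We have $QV(x)=V(x)$. For any $l\geq1$, the law of $(g_1,\dots,g_l)$ given $\tau_x\in\{n,n+1\}$ converges in total variation, as $n\to\infty$, to the law with density $\one_{\{\tau_x>l\}}V(X_l^x)/V(x)$ with respect to $\mu^{\otimes l}$.
\end{enumerate}
\end{theorem}

A group is \emph{left-ordered} if it carries a total order which is invariant under left multiplication. Free groups, braid groups and Thompson's group $F$ carry such orders.

\begin{corollary}\label{cor-order}
Let $(\Gamma,\preceq)$ be a non-trivial countable left-ordered group with identity $e$. Let $(h_n)_{n\geq 1}$ be independent elements of $\Gamma$ with a common symmetric law whose support generates $\Gamma$. For $a\succeq e$ put $T_a=\inf\{n\geq1:h_1\cdots h_n\succeq a\}$. Then there is $v(a)\in(0,+\infty)$ such that, for any $\ee>0$,
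\[
\PP(T_a=n)+\PP(T_a=n+1)=v(a)\,n^{-3/2}+O\bigl(n^{-7/4+\ee}\bigr).
\]
If the law is aperiodic, then $\PP(T_a=n)\sim\frac12v(a)n^{-3/2}$.
\end{corollary}

For the position of the surviving chain we need three facts from \cite{DKNP}: Lemma 6.2, Theorem 6.5 and the main result of Section 8. A Radon measure $\nu$ on $\R$ is \emph{stationary} if $\sum_g\mu(g)\,g_*\nu=\nu$. An orbit is \emph{discrete} if it has no accumulation point in $\R$.

\begin{proposition}[Deroin, Kleptsyn, Navas and Parwani]\label{prop-DKNP}
Assume Hypotheses \ref{M1} and \ref{M2}, and suppose that $S$ is finite.
\begin{enumerate}
\item If $G$ has a discrete orbit, then every stationary Radon measure is $G$-invariant.
\item If $G$ has no discrete orbit, then the stationary Radon measure is unique up to a constant factor.
\item If all the orbits are dense, then after conjugation by an increasing homeomorphism,
\begin{equation}\label{drift}
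\sum_{g\in S}\mu(g)\,g(y)=y\qquad\text{for all }y\in\R .
\end{equation}
\end{enumerate}
\end{proposition}

A coordinate in which \eqref{drift} holds is called \emph{harmonic}. The Lebesgue measure is stationary in such a coordinate. Hence the harmonic coordinate is unique up to an affine map, and we may choose it so that the level $0$ is unchanged.

\begin{hypothesis}\label{M3}
The set $S$ is finite and all the orbits of $G$ are dense.
\end{hypothesis}

\begin{hypothesis}\label{M4}
In the harmonic coordinate, there is no $a>0$ such that, for every $g\in S$, the displacement $g(y)-y$ converges to an element of $a\Z$ as $y\to+\infty$.
\end{hypothesis}

For translations, Hypothesis \ref{M4} is the usual non-lattice condition. By Lemma \ref{lem-examples}, it follows from \ref{M1}--\ref{M3} for groups with finite abelianization, for groups of lifts of circle homeomorphisms, and for affine groups whose group of slopes is not cyclic.

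\begin{theorem}\label{thm-llt}
Assume Hypotheses \ref{M1}--\ref{M4}.
\begin{enumerate}
\item There is exactly one non-decreasing function $F:\R\to\R$ such that
\begin{equation}\label{poisson}
F=0\ \text{ on }(-\infty,0],\qquad PF-F=1\ \text{ on }[0,+\infty).
\end{equation}
It is continuous, and $F(y)=\lim_{z\to+\infty}\sum_{n\geq0}H_n(z,y)$.
\item For any $x\geq0$, uniformly for $y$ in compact sets,
\[
\lim_{n\to\infty}n^{3/2}\,\PP(X_n^x\leq y,\ \tau_x>n)=\frac{V(x)}{2\sqrt\pi}\,F(y).
\]
\end{enumerate}
\end{theorem}

Hypothesis \ref{M4} cannot be dropped. Let $S$ consist of the translations $y\mapsto y\pm1$ and of a finite symmetric generating set of Thompson's group acting on $[-2,0]$, extended by the identity. Then \ref{M1}--\ref{M3} hold. However, the chain started at $x>0$ stays in $x+\Z$ until it is killed, so the limit cannot be a non-zero continuous function of $y$.

Theorem \ref{thm-llt} also gives the joint law of the exit time and the exit position. No aperiodicity is needed here.

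\begin{corollary}\label{cor-joint}
Assume Hypotheses \ref{M1}--\ref{M4}. For any $x\geq0$ and $y\leq0$,
\[
\lim_{n\to\infty}n^{3/2}\,\PP(\tau_x=n,\ X_n^x\leq y)=\frac{V(x)}{2\sqrt\pi}\,PF(y),
\qquad
\lim_{z\to+\infty}\PP\bigl(X^z_{\tau_z}\leq y\bigr)=PF(y),
\]
and $PF(0)=1$.
\end{corollary}

\section{Properties of the dual walk}\label{sec-dual}

In Sections \ref{sec-dual}--\ref{sec-exit} only Hypotheses \ref{M1} and \ref{M2} are assumed. The dual walk is
\[
Y_0=0,\qquad Y_n=g_1^{-1}\cdots g_n^{-1}(0).
\]
It need not be a Markov chain on $\R$, but the relative order of $Y_j$ and $Y_k$ depends only on the steps made between the times $j$ and $k$. Put $b_0=1$ and
\[
b_n=\PP(X_1^0\geq0,\dots,X_n^0\geq0).
\]
We allow $x=+\infty$, with $\tau_{+\infty}=+\infty$ and $u_n(+\infty)=\PP(\tau_0>n)$.

\begin{lemma}[Duality]\label{lem-dual}
For any $x\in(0,+\infty]$ and $n\geq0$,
\[
\PP(\tau_x>n)=\sum_{k=0}^nu_k(x)\,b_{n-k}.
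\]
\end{lemma}

\begin{proof}
By \eqref{intro3}, and since $Y_0<x$, we have $\{\tau_x>n\}=\{\max_{0\leq j\leq n}Y_j<x\}$. Decompose this event according to the first time $k$ at which the maximum is attained. The $k$-th part is $A_k\cap B_k$, where
\[
A_k=\{Y_j<Y_k\text{ for }0\leq j<k,\ \ Y_k<x\},\qquad B_k=\{Y_j\leq Y_k\text{ for }k<j\leq n\}.
\]
All the maps are increasing. For $j>k$, the inequality $Y_j\leq Y_k$ is therefore equivalent to $g_j\cdots g_{k+1}(0)\geq0$. Thus $B_k$ depends only on $g_{k+1},\dots,g_n$, and $\PP(B_k)=b_{n-k}$.

The event $A_k$ depends only on $g_1,\dots,g_k$. For $1\leq i\leq k$ set $g_i^*=g_{k+1-i}^{-1}$ and $X_i^*=g_i^*\cdots g_1^*(0)$. Then $X_k^*=Y_k$. For $j<k$, the inequality $Y_j<Y_k$ is equivalent to
\[
X^*_{k-j}=g_{j+1}^{-1}\cdots g_k^{-1}(0)>0 .
\]
By \ref{M1}, the $g_i^*$ are independent with law $\mu$. Hence $\PP(A_k)=u_k(x)$, and the lemma follows by independence.
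\end{proof}

For $s\in[0,1)$ define $Z(s)=\sum_{n\geq1}\zeta_ns^n$ and $U_x(s)=\sum_{n\geq0}u_n(x)s^n$. Set
\begin{equation}\label{defK}
K_0=(1-Z)^{1/2},\qquad K_x=(1-Z)^{-1/2}\,U_x,\quad 0<x<+\infty .
\end{equation}

\begin{lemma}\label{lem-factor}
For any $x\in[0,+\infty)$ and $s\in[0,1)$,
\begin{equation}\label{factor}
1-\EE s^{\tau_x}=(1-s)\sum_{n\geq0}\PP(\tau_x>n)s^n=\sqrt{1-s}\;K_x(s).
\end{equation}
\end{lemma}

\begin{proof}
The first equality is elementary. Let $A(s)=\sum_n\PP(\tau_0>n)s^n$ and $B(s)=\sum_nb_ns^n$. Lemma \ref{lem-dual} with $x=+\infty$ gives $AB=(1-s)^{-1}$. A non-negative path either stays positive or has a first return to $0$, so $B=A+ZB$. Solving these two equations, we get
\[
A=\sqrt{\frac{1-Z}{1-s}},\qquad B=\frac1{\sqrt{(1-s)(1-Z)}} .
\]
The first formula is the claim for $x=0$. For $x>0$, Lemma \ref{lem-dual} shows that the series in \eqref{factor} equals $U_xB$.
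\end{proof}

\section{Auxiliary bounds}\label{sec-bounds}

Write $\sqrt{1-s}=1-\sum_{n\geq1}t_ns^n$. The numbers $t_n=\frac1{2n-1}\binom{2n}n4^{-n}$ satisfy $t_1=1/2$, $\sum_nt_n=1$ and
\begin{equation}\label{tn}
t_n=\frac{1+O(1/n)}{2\sqrt\pi\,n^{3/2}} .
\end{equation}

\begin{lemma}\label{lem-univ}
For any $n\geq1$ we have $\PP(\tau_0=n)\leq2t_n$.
\end{lemma}

\begin{proof}
Write $\EE s^{\tau_0}=Z(s)+N(s)$, where $N$ has coefficients $\PP(\tau_0=n,\ X_n^0<0)$. By \eqref{factor}, $1-Z-N=\sqrt{1-s}\sqrt{1-Z}$. Dividing by $\sqrt{1-Z}$ and rearranging gives
\[
\sum_{n\geq1}t_ns^n=\sum_{m\geq1}t_mZ(s)^m+N(s)\,(1-Z(s))^{-1/2}.
\]
All the series on the right have non-negative coefficients. So the left-hand side dominates $Z/2+N$ coefficient by coefficient.
\end{proof}

\begin{lemma}\label{lem-window}
For any $y\geq0$ there are $m\geq1$ and $\delta>0$ such that, for all $x\geq0$ and $n\geq0$,
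\[
\delta\,H_n(x,y)\leq\PP(n<\tau_x\leq n+m).
\]
\end{lemma}

\begin{proof}
Choose a word which sends $y$ to a negative point. Let $m$ be its length and $\delta$ its probability. The same word sends every $z\leq y$ to a negative point. Apply the Markov property at time $n$.
\end{proof}

The last two lemmas show that, for any $x>0$,
\begin{equation}\label{apriori}
\zeta_n=O(n^{-3/2}),\qquad u_n(x)=O(n^{-3/2}).
\end{equation}
In particular $V(x)$ is finite. It is positive because $u_0(x)=1$.

We next show that these sequences vary slowly. From now on $\gamma\in(0,1/2)$ is fixed, and $d$ denotes either $2$ or, when $\mu$ is aperiodic, $1$. The binomial argument below is the one used for ratio limit theorems by Kingman and Orey \cite{KO}.

\begin{lemma}\label{lem-ratio}
Let $x\geq0$, let $\varphi:(0,+\infty)\to[0,1]$, and put $q_n=Q^n\varphi(x)$ for $n\geq1$. If $q_n=O(n^{-3/2})$, then $q_{n+d}-q_n=O(n^{-3/2-\gamma})$.
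\end{lemma}

\begin{proof}
Call a word a \emph{safe loop} if it represents the identity and if its trajectory from any $y>0$ stays positive. Some $g\in S$ satisfies $g(0)\geq0$, and then $g$ followed by $g^{-1}$ is a safe loop of length $2$.

Suppose that $\mu$ is aperiodic, and take a word of odd length representing the identity. Its trajectory is positive whenever it starts above some number $b$. Let $M$ be the supremum of the points which can be reached from $0$ without leaving $[0,+\infty)$. If $M$ were finite, some $g\in S$ would satisfy $g(M)>M$, and by continuity $g$ would send a reachable point beyond $M$. Hence some word leads from $0$ to a point above $b$ within $[0,+\infty)$. Follow this word, then the odd word, then the first word backwards. By monotonicity this is a safe loop, and its length is odd.

It is therefore enough to prove that $q_{n+\ell}-q_n=O(n^{-3/2-\gamma})$ when $\ell$ is the length of a safe loop. Indeed, the estimates for $\ell=2$ and for one odd $\ell$ imply the estimate for a shift by $1$.

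Let $\eta\in(0,1)$ be at most the probability of the loop. On $(0,+\infty)$ we can write
\[
Q^\ell=\eta I+(1-\eta)R,
\]
with a sub-Markov kernel $R$. Let $n=r+\ell m$ with $1\leq r\leq\ell$, and put $a_j=Q^rR^j\varphi(x)\in[0,1]$. Then
\[
q_n=\sum_j\beta_m(j)a_j,\qquad q_{n+\ell}=\sum_j\beta_{m+1}(j)a_j,\qquad \beta_m(j)=\binom mj(1-\eta)^j\eta^{m-j}.
\]
If $m$ is large and $|j-(1-\eta)m|\leq m^{1-\gamma}$, then
\[
\frac{\beta_{m+1}(j)}{\beta_m(j)}=\frac{\eta(m+1)}{m+1-j}=1+O(m^{-\gamma}).
\]
By Hoeffding's inequality, the other values of $j$ have total mass at most $C\exp(-cm^{1-2\gamma})$ under both $\beta_m$ and $\beta_{m+1}$. Consequently
\[
|q_{n+\ell}-q_n|\leq Cn^{-\gamma}q_n+C\exp(-cn^{1-2\gamma}).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-K}
For any $x\geq0$, the coefficients $\kappa_n$ of $K_x$ satisfy
\[
\kappa_n=O(n^{-3/2}),\qquad \kappa_n-\kappa_{n-d}=O(n^{-3/2-\gamma}),\qquad \sum_{n\geq0}\kappa_n=V(x).
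\]
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of power series whose coefficients are $O(n^{-3/2})$. It is closed under multiplication, and it contains $Z$ and $U_x$ by \eqref{apriori}. We use a standard estimate for functions of such series (compare \cite{CNW}). If $n_1+\dots+n_m=n$, then some $n_i$ is at least $n/m$. So the $n$-th coefficient of $Z^m$ is at most $Cm^{5/2}\zeta^{m-1}n^{-3/2}$, with $C$ independent of $m$. As $\zeta<1$, the binomial series shows that $(1-Z)^\alpha\in\mathcal A$ for every real $\alpha$. Thus $K_x\in\mathcal A$, and $K_x(1)=V(x)$ by \eqref{defV} and \eqref{defK}.

For $n\geq1$ we have $u_n(x)=Q^n\one_{(0,x)}(0)$ and $\zeta_{n+1}=Q^n\varphi(0)$, where $\varphi(y)=\mu\{g:g(y)=0\}$. By \eqref{apriori} and Lemma \ref{lem-ratio}, the two series
\[
(1-s^d)\,sZ'(s),\qquad (1-s^d)\,sU_x'(s)
\]
have coefficients $O(n^{-1/2-\gamma})$. This bound is preserved under multiplication by an element of $\mathcal A$, as one sees by splitting the convolution at $n/2$. Differentiating \eqref{defK} gives
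\[
K_0'=-\tfrac12(1-Z)^{-1/2}Z',\qquad
K_x'=\tfrac12(1-Z)^{-3/2}U_x\,Z'+(1-Z)^{-1/2}U_x'\quad(x>0).
\]
Hence the coefficients $n\kappa_n-(n-d)\kappa_{n-d}$ of $(1-s^d)sK_x'(s)$ are $O(n^{-1/2-\gamma})$. Dividing by $n$ gives the second estimate.
\end{proof}

\section{Proof of Theorems \ref{thm-exit} and \ref{thm-ends}}\label{sec-exit}

\subsection{Proof of Theorem \ref{thm-exit}}

Let $f_n$ be the coefficients of $(1+\dots+s^{d-1})K_x(s)$. Then $f_n-f_{n-1}=\kappa_n-\kappa_{n-d}$. By Lemma \ref{lem-K}, we have $f_n=O(n^{-3/2})$, $\sum_nf_n=d\,V(x)$ and
\begin{equation}\label{slow}
|f_{n-k}-f_n|\leq Cn^{-3/2}\min(1,kn^{-\gamma}),\qquad 1\leq k\leq n/2 .
\end{equation}
Multiply \eqref{factor} by $1+\dots+s^{d-1}$ and compare coefficients. Since $\sum_kt_k=1$, we get for $n\geq d$,
\[
\sum_{i=0}^{d-1}\PP(\tau_x=n-i)=\sum_{k=1}^nt_kf_{n-k}-f_n=I_1-I_2+I_3,
\]
where
\[
I_1=\sum_{1\leq k\leq n/2}t_k(f_{n-k}-f_n),\qquad I_2=f_n\sum_{k>n/2}t_k,\qquad I_3=\sum_{0\leq j<n/2}f_jt_{n-j}.
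\]

\emph{Bound of $I_1$ and $I_2$.} By \eqref{tn} and \eqref{slow},
\[
|I_1|\leq Cn^{-3/2}\sum_{k\geq1}k^{-3/2}\min(1,kn^{-\gamma})\leq Cn^{-3/2-\gamma/2},\qquad |I_2|\leq Cn^{-2}.
\]

\emph{Estimate of $I_3$.} For $j<n/2$ we have $|t_{n-j}-t_n|\leq Cjn^{-5/2}$. Also $\sum_{j<n/2}j|f_j|=O(n^{1/2})$ and $\sum_{j\geq n/2}|f_j|=O(n^{-1/2})$. Hence
\[
I_3=d\,V(x)\,t_n+O(n^{-2}).
\]

Since $\gamma<1/2$ is arbitrary, the two local estimates follow from \eqref{tn}, with $d=2$ and $d=1$ respectively. Letting $s\uparrow1$ in \eqref{factor} shows that $\tau_x$ is almost surely finite. Summing the first estimate over $n+1,n+3,\dots$ then gives the asymptotics of $\PP(\tau_x>n)$. \qed

\subsection{Proof of Theorem \ref{thm-ends}}

The upper bound in the first assertion follows from Theorem \ref{thm-exit} and Lemma \ref{lem-window}. Let $S$ be finite, and let $y$ be at least as large as all the points $g(0)$ and $gg'(0)$ with $g,g'\in S$. On the event $\tau_x\in\{n+1,n+2\}$ we then have $X_n^x\leq y$. So Theorem \ref{thm-exit} gives the lower bound.

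Conditioning on the first step in \eqref{factor}, we find
\[
K_x(s)=\sqrt{1-s}+s\sum_{g\in S:\ g(x)>0}\mu(g)\,K_{g(x)}(s).
\]
For $z>0$ the series $K_z$ has non-negative coefficients. Letting $s\uparrow1$, we obtain $V(x)=QV(x)$ by monotone convergence. Thus $\one_{\{\tau_x>l\}}V(X_l^x)/V(x)$ is a probability density. By the Markov property at time $l$ and Theorem \ref{thm-exit}, the conditional densities converge to it pointwise on $S^l$. Scheff\'e's lemma completes the proof. \qed

\subsection{Proof of Corollary \ref{cor-order}}

The dynamical realization of the order is an embedding $\Gamma\to\Homeo_+(\R)$ such that $h\prec h'$ if and only if $h(0)<h'(0)$; see \cite[Section 1.1]{DNR}. After restriction to the convex hull of the orbit of $0$, which is an invariant open interval, the action has no common fixed point. Put $g_n=h_n^{-1}$ and $x=a(0)\geq0$. By \eqref{intro3} we have $T_a=\tau_x$, and Theorem \ref{thm-exit} applies. \qed

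\section{Proof of Theorem \ref{thm-llt}}\label{sec-llt}

We now assume Hypotheses \ref{M1}--\ref{M4} and work in the harmonic coordinate. Two facts are proved in the Appendix. By Lemma \ref{lem-coord}, there are $L,c_0>0$ such that, for all $y\in\R$,
\begin{equation}\label{elliptic}
\max_{g\in S}|g(y)-y|\leq L,\qquad \sum_g\mu(g)(g(y)-y)^+=\sum_g\mu(g)(y-g(y))^+\geq c_0 .
\end{equation}
By Lemma \ref{lem-limit}, there is a sequence $r_j\to+\infty$ along which the maps $g(r_j+\cdot)-r_j$, $g\in S$, converge locally uniformly to homeomorphisms $g^\infty$. Moreover, if $P_\infty$ is the corresponding transition operator, every $P_\infty^2$-invariant Radon measure is a multiple of the Lebesgue measure.

\subsection{Preliminary results}

The limits along even and odd times might a priori differ, so we work with pairs of functions. Call $(F_0,F_1)$ \emph{admissible} if $F_0$ and $F_1$ are non-decreasing, vanish on $(-\infty,0]$, and satisfy
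\begin{equation}\label{admissible}
F_{1-i}(y)=PF_i(y)-PF_i(0)\quad(y\geq0,\ i=0,1),\qquad PF_0(0)+PF_1(0)=2 .
\end{equation}
No one-sided continuity is required. A non-decreasing function $F$ solves \eqref{poisson} if and only if $(F,F)$ is admissible.

\begin{lemma}\label{lem-growth}
Let $(F_0,F_1)$ be admissible. For any $a>0$ there is $C_a$ such that
\[
F_0(y+a)-F_0(y-a)\leq C_a(1+y)\qquad\text{for all }y\geq0 .
\]
\end{lemma}

\begin{proof}
Let $\bar F=F_0+F_1$, and let $\rho$ be its Stieltjes measure, which is carried by $[0,+\infty)$. By \ref{M1}, the Stieltjes measure of $P\bar F$ is $\rho P=\sum_g\mu(g)g_*\rho$. The function $P\bar F-\bar F$ vanishes on $(-\infty,-L]$, coincides with $P\bar F$ on $(-\infty,0]$, and equals $2$ on $[0,+\infty)$. Therefore
\begin{equation}\label{flux}
\rho P=\rho+\beta,
\end{equation}
where $\beta$ is a positive measure of mass $2$ carried by $[-L,0]$.

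Fix $y\geq0$ and put $\psi(z)=(y-z)^+$. By \eqref{drift},
\[
P\psi(z)-\psi(z)=
\begin{cases}
\sum_g\mu(g)(g(z)-y)^+,& z\leq y,\\
\sum_g\mu(g)(y-g(z))^+,& z\geq y.
\end{cases}
\]
By \eqref{elliptic}, this is at least $(c_0-|z-y|)^+$. All the integrals below are finite, and \eqref{flux} gives
\[
\frac{c_0}2\,\rho\Bigl(\Bigl[y-\frac{c_0}2,\,y+\frac{c_0}2\Bigr]\Bigr)\leq\int(P\psi-\psi)\,d\rho=\int\psi\,d\beta\leq2(y+L).
\]
A bounded number of such intervals covers $[y-a,y+a]\cap[0,+\infty)$.
\end{proof}

The next step identifies the shape of $F_0$ near infinity by passing to a limit walk. A similar device is used for affine recursions in \cite{BBE}.

\begin{lemma}\label{lem-blowup}
Let $(F_0,F_1)$ be admissible. Every subsequence of $(r_j)$ has a further subsequence along which, for some $\theta\geq0$,
\[
\frac{F_0(r_j+y)-F_0(r_j)}{r_j}\longrightarrow\theta y\qquad\text{locally uniformly in }y\in\R .
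\]
\end{lemma}

\begin{proof}
Let $\lambda_j$ be the Stieltjes measure of the function on the left. By Lemma \ref{lem-growth}, the $\lambda_j$ are uniformly bounded on compact sets. So along a subsequence they converge vaguely to a Radon measure $\lambda$.

Let $P_j$ be the transition operator of the maps $g(r_j+\cdot)-r_j$. By \eqref{admissible}, $P^2F_0=F_0+2$ on $[L,+\infty)$. Hence, if $\varphi$ is continuous with compact support, then $\int P_j^2\varphi\,d\lambda_j=\int\varphi\,d\lambda_j$ for large $j$. The functions $P_j^2\varphi$ are supported in a fixed compact set and converge uniformly to $P_\infty^2\varphi$. Thus $\lambda$ is $P_\infty^2$-invariant, and so it is $\theta$ times the Lebesgue measure for some $\theta\geq0$. The functions in the statement are monotone and vanish at $0$, so they converge locally uniformly to $\theta y$.
\end{proof}

\begin{lemma}\label{lem-unique}
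There is at most one admissible pair.
\end{lemma}

\begin{proof}
Let $(F_0,F_1)$ and $(\tilde F_0,\tilde F_1)$ be admissible, and put $D=F_0-\tilde F_0$. Consider the reflected chain on $[0,+\infty)$, which moves from $y$ to $g(y)^+$ with probability $\mu(g)$. Let $\widehat P$ be its transition operator, and let $(W_k)_{k\geq0}$ be this chain observed at even times. We write $\PP_y$ and $\EE_y$ when $W_0=y$.

Since $F_i$ vanishes on $(-\infty,0]$, we have $\widehat PF_i=PF_i$ on $[0,+\infty)$. So \eqref{admissible} gives $\widehat P^2F_0=F_0+2$, and the same holds for $\tilde F_0$. It follows that $D(W_k)$ is a martingale. Note also that $D$ is locally bounded and $D(0)=0$.

\emph{The function $D$ is sublinear along $(r_j)$.} For $r>0$ let $T_r=\inf\{k\geq0:W_k\geq r\}$. Some word sends $0$ above $r$, and after appending a letter which does not decrease the endpoint we may take its length even. This word takes the reflected chain above $r$ from every starting point. Hence $T_r$ is almost surely finite.

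If $W_0\leq r$, then $W_{T_r}\in[r,r+2L]$. Optional stopping gives $\EE_0D(W_{T_r})=0$, and therefore
\begin{equation}\label{osc}
\sup_{[r,r+2L]}|D|\leq\osc_{[r,r+2L]}D .
\end{equation}
By Lemma \ref{lem-growth}, this implies $|D(r)|\leq C(1+r)$ for all $r\geq0$. Apply Lemma \ref{lem-blowup} to both pairs. Along a subsequence,
\[
\frac{D(r_j+y)-D(r_j)}{r_j}\longrightarrow(\theta-\tilde\theta)y
\]
locally uniformly. The linear bound on $D$ gives $|(\theta-\tilde\theta)y|\leq2C$ for every $y$, so $\theta=\tilde\theta$. Using \eqref{osc} again, we obtain
\begin{equation}\label{small}
\sup_{[r_j,r_j+2L]}|D|=o(r_j).
\end{equation}

\emph{The function $D$ vanishes.} Let $T=\inf\{k\geq0:W_k=0\}$. Take a word whose trajectory from $2L$ becomes non-positive for the first time at its last step. If its length is odd, append a letter $g$ with $g(0)\leq0$. The maps $y\mapsto g(y)^+$ are non-decreasing, so this word takes the reflected chain to $0$ from every point of $[0,2L]$. Consequently, the expected number of visits of $W$ to $[0,2L]$ before time $T$ is bounded by a constant, whatever the starting point.

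By \eqref{drift} and \eqref{elliptic},
\[
\EE(W_{k+1}-W_k\mid W_k)\leq2L\,\one_{\{W_k\leq2L\}} .
\]
Hence, for $0\leq y\leq r$,
\[
r\,\PP_y(T_r<T)\leq\EE_yW_{T_r\wedge T}\leq y+C .
\]
By optional stopping and \eqref{small},
\[
|D(y)|=\bigl|\EE_y\bigl(D(W_{T_{r_j}});\ T_{r_j}<T\bigr)\bigr|\leq o(r_j)\,\frac{y+C}{r_j}\longrightarrow0 .
\]
So $F_0=\tilde F_0$, and then $F_1=\tilde F_1$ by \eqref{admissible}.
\end{proof}

\begin{lemma}\label{lem-cont}
Any non-decreasing solution $F$ of \eqref{poisson} is continuous.
\end{lemma}

\begin{proof}
Let $J(y)=F(y+)-F(y-)\geq0$. This function vanishes on $(-\infty,0)$. Comparing atoms in \eqref{flux} for the pair $(F,F)$, we see that $PJ=J$ on $(0,+\infty)$ and that $PJ(0)\geq J(0)$. By Lemma \ref{lem-blowup}, along a subsequence, $\sup_{[r_j,r_j+L]}J=o(r_j)$.

Fix $y>0$ and stop the martingale $J(X_n^y)$ when the chain leaves $(0,r_j)$. By \eqref{drift} and \eqref{elliptic}, the chain leaves at the top with probability at most $(y+L)/r_j$. Letting $j\to\infty$, we find
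\[
J(y)=J(0)\,\PP\bigl(X^y_{\tau_y}=0\bigr).
\]
It follows that $J(0)\leq PJ(0)=\zeta J(0)$. Since $\zeta<1$, we conclude that $J(0)=0$, and then $J=0$ everywhere.
\end{proof}

\subsection{Proof of Theorem \ref{thm-llt}}

Fix $x\geq0$, and let $P$ act on the second variable of $H_n$. For $n\geq1$, the function $H_n(x,\cdot)$ is non-decreasing and vanishes on $(-\infty,0]$. For $y\geq0$, the condition $0<g(X_n^x)\leq y$ is equivalent to $g^{-1}(0)<X_n^x\leq g^{-1}(y)$. Using \ref{M1}, we obtain
\begin{equation}\label{recursion}
H_{n+1}(x,y)=PH_n(x,y)-PH_n(x,0),\qquad y\geq0 .
\end{equation}
In the same way,
\begin{equation}\label{exitplace}
\PP(\tau_x=n+1,\ X^x_{n+1}\leq y)=PH_n(x,y),\qquad y\leq0 .
\end{equation}
When $x>0$, both identities also hold for $n=0$.

Define
\[
\Phi_n(y)=\frac{2\sqrt\pi}{V(x)}\,n^{3/2}H_n(x,y).
\]
By Theorem \ref{thm-ends}, the sequence $\Phi_n(y)$ is bounded for each $y$. By Lemma \ref{lem-ratio} with $\varphi=\one_{(0,y]}$, we have $\Phi_{n+2}(y)-\Phi_n(y)\to0$. By \eqref{exitplace} with $y=0$ and Theorem \ref{thm-exit},
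\[
P\Phi_n(0)+P\Phi_{n+1}(0)\longrightarrow2 .
\]

By Helly's theorem, every sequence of integers tending to infinity has a subsequence along which $\Phi_n\to F_0$ and $\Phi_{n+1}\to F_1$ at every point of $\R$. Along it we also have $\Phi_{n+2}\to F_0$. Since $S$ is finite, we can pass to the limit in \eqref{recursion}, and the pair $(F_0,F_1)$ is admissible. The pair $(F_1,F_0)$ is then admissible too. By Lemma \ref{lem-unique}, $F_0=F_1$, and this function $F$ depends neither on the subsequence nor on $x$.

Thus $F$ is the unique non-decreasing solution of \eqref{poisson}, and $\Phi_n\to F$ pointwise. By Lemma \ref{lem-cont} the limit is continuous. As the $\Phi_n$ are monotone, the convergence is locally uniform.

It remains to prove the formula for $F$. For $z>0$ put $G_z(y)=\sum_{n\geq0}H_n(z,y)$. Lemma \ref{lem-window} gives $G_z(y)\leq m/\delta$, where $m$ and $\delta$ depend on $y$ but not on $z$. Summing \eqref{exitplace} over $n$ gives $PG_z(0)=1$. Summing \eqref{recursion} then gives
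\[
PG_z(y)-G_z(y)=1-\one_{\{z\leq y\}},\qquad y\geq0 .
\]
So every pointwise limit point of $G_z$ as $z\to+\infty$ is a non-decreasing solution of \eqref{poisson}. By Helly's theorem and uniqueness, $G_z\to F$. \qed

\subsection{Proof of Corollary \ref{cor-joint}}

The first limit follows from \eqref{exitplace} and Theorem \ref{thm-llt}. Summing \eqref{exitplace} over $n$ gives $\PP(X^z_{\tau_z}\leq y)=PG_z(y)$, which converges to $PF(y)$. Finally, $PF(0)=1$ is \eqref{poisson} at the point $0$. \qed

\section{Appendix}\label{sec-app}

Throughout this section we assume Hypotheses \ref{M1}--\ref{M3} and use the harmonic coordinate.

\subsection{Harmonic coordinates}

The following lemma and its proof are essentially contained in \cite[Section 8]{DKNP} and \cite[Section 4.4]{DNR}. We give the argument because the conserved quantity is needed below. For $g\in S$ put
\[
A_g(y)=\int_{g^{-1}(y)}^y\bigl(g(z)-y\bigr)\,dz .
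\]

\begin{lemma}\label{lem-coord}
The elements of $S$ are bi-Lipschitz. The sum $A=\sum_g\mu(g)A_g(y)$ is positive and does not depend on $y$. The bounds \eqref{elliptic} hold for some $L,c_0>0$.
\end{lemma}

\begin{proof}
By \eqref{drift}, $\mu(g)(g(z)-g(y))\leq z-y$ for $y<z$. So $g$ and $g^{-1}$ are Lipschitz with constant $\Lambda=1/\min_{g\in S}\mu(g)$. The function $A_g$ is then locally Lipschitz, and
\[
A_g'(y)=g(y)+g^{-1}(y)-2y
\]
almost everywhere. By \eqref{drift} and \ref{M1}, the sum $A$ is constant.

The integrand defining $A_g(y)$ passes from $0$ to $g(y)-y$ with slope in $[1/\Lambda,\Lambda]$. Hence
\[
\frac{(g(y)-y)^2}{2\Lambda}\leq A_g(y)\leq\frac{\Lambda\,(g(y)-y)^2}2 .
\]
Thus $A>0$ by \ref{M2}, the displacements are bounded by some $L$, and $\sum_g\mu(g)(g(y)-y)^2\geq2A/\Lambda$. By \eqref{drift}, each of the two sums in \eqref{elliptic} equals $\frac12\sum_g\mu(g)|g(y)-y|$, which is at least $A/(\Lambda L)$.
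\end{proof}

\subsection{The non-arithmeticity condition}

By Lemma \ref{lem-coord} and the Arzel\`a--Ascoli theorem, every sequence $r_j\to+\infty$ has a subsequence along which the maps $g(r_j+\cdot)-r_j$, $g\in S$, converge locally uniformly to increasing homeomorphisms $g^\infty$. We call the group $G^\infty$ which they generate a \emph{limit group}. The image of $\mu$ under $g\mapsto g^\infty$ is symmetric, and it satisfies \eqref{drift} and \eqref{elliptic}. In particular $G^\infty$ has no common fixed point, and the Lebesgue measure is stationary for it.

\begin{lemma}\label{lem-limit}
Assume also Hypothesis \ref{M4}. Then some limit group has no discrete orbit. For this group, every $P_\infty^2$-invariant Radon measure is a multiple of the Lebesgue measure.
\end{lemma}

\begin{proof}
Suppose that a limit group has a discrete orbit. By the first assertion of Proposition \ref{prop-DKNP}, it preserves the Lebesgue measure. So $g^\infty(y)=y+d_g$, and the numbers $d_g$ generate a discrete subgroup of $\R$. Passing to the limit in Lemma \ref{lem-coord} gives $\sum_g\mu(g)d_g^2=2A$. Only countably many vectors $(d_g)_{g\in S}$ have these two properties.

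If all the limit groups had a discrete orbit, the bounded continuous curve $y\mapsto(g(y)-y)_{g\in S}$ would have only countably many limit points as $y\to+\infty$. The set of these limit points is connected, so it would be a single point. This contradicts \ref{M4}.

Now let $G^\infty$ have no discrete orbit. The words of even length form a subgroup of index at most $2$, and every orbit of $G^\infty$ is a union of at most two orbits of this subgroup, one being a homeomorphic image of the other. So the subgroup has neither a fixed point nor a discrete orbit. Apply the second assertion of Proposition \ref{prop-DKNP} to the law of two consecutive steps.
\end{proof}

\begin{lemma}\label{lem-examples}
Hypothesis \ref{M4} holds in each of the following cases.
\begin{enumerate}
\item The abelianization of $G$ is finite.
\item The group $G$ commutes with an increasing homeomorphism without fixed points.
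\item In some coordinate, $G$ consists of affine maps whose slopes form a non-cyclic group.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that \ref{M4} fails. Then $\chi(g)=\lim_{y\to+\infty}(g(y)-y)$ defines a homomorphism $G\to a\Z$, which is non-zero by \eqref{elliptic}. This rules out the first case.

In the second case, the commuting homeomorphism sends the Lebesgue measure to a stationary measure. By Proposition \ref{prop-DKNP} it is affine, and so it is a non-trivial translation. The displacements $g(y)-y$ are then periodic and convergent, hence constant with values in $a\Z$. This contradicts \ref{M3}.

In the third case, let $\alpha(g)$ be the slope of $g$. If $\chi(g)>0$, then $g$ moves all large points to the right, so $\alpha(g)\geq1$. Fix such a $g$ and let $h\in\ker\chi$. Then $\alpha(g)\alpha(h)^k\geq1$ for all $k\in\Z$, which forces $\alpha(h)=1$. The group of slopes is therefore a quotient of the cyclic group $\chi(G)$, a contradiction.
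\end{proof}

\end{document}
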